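\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,framed}
\usepackage{hyperref}
\colorlet{shadecolor}{gray!15}
\newcommand{\eps}{\varepsilon}
\newcommand{\Shift}{\textnormal{\textsc{Shift}}}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}

\title{Maintaining an EDCS by Staggered Rounding:\\ A Short Proof of the Worst-Case Bounds for Dynamic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grandoni, Schwiegelshohn, Solomon and Uzrad [SOSA'22] proved that a $(3/2+\eps)$-approximate maximum matching of a fully dynamic graph can be maintained deterministically in worst-case update time $O_\eps(m^{1/4})$, and in time $O_\eps(\sqrt\alpha)$ when the arboricity is at most $\alpha$. Their algorithm repairs an \emph{edge degree constrained subgraph (EDCS)} using out-of-date estimates of the vertex degrees. It relies on three earlier results: the approximation guarantee of the EDCS, a bounded-degree sparsifier, and a dynamic matching algorithm for bounded-degree graphs.

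We give a simpler proof of both bounds, including their dependence on $\eps$. Each edge reads the current degrees of its endpoints, rounded at thresholds that vary from edge to edge. A change of degree then affects few edges, and one short procedure preserves one exact invariant. We also replace each of the three earlier results by a short direct argument. The only results on matchings that we quote are the Tutte--Berge formula and the classical static approximation algorithm.
\end{abstract}

\section{Introduction}

In the dynamic matching problem, edges are inserted into and deleted from an $n$-vertex graph, and after every update the algorithm must hold a large matching. A \emph{$\rho$-MCM} is a matching whose size is at least $1/\rho$ times that of a maximum cardinality matching. We are interested in deterministic algorithms with $\rho<2$ whose time bound holds for every single update. Throughout, $m$ is the current number of edges, and $O_\eps$ hides factors polynomial in $1/\eps$.

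\paragraph{Approximation below 2.}
Neiman and Solomon \cite{NS13} obtained $\rho=3/2$ in worst-case time $O(\sqrt m)$, and Gupta and Peng \cite{GP13} obtained $\rho=1+\eps$ in time $O_\eps(\sqrt m)$. Bernstein and Stein introduced the EDCS and used it to reach $\rho=3/2+\eps$ in time $O_\eps(m^{1/4})$. Their bound is worst-case for bipartite graphs \cite{BS15} and amortized for general graphs \cite{BS16}. Grandoni, Schwiegelshohn, Solomon and Uzrad \cite{GSSU22} proved the worst-case bound for general graphs.

\paragraph{Graphs of small arboricity.}
A graph has arboricity at most $\alpha$ if its edges can be covered by $\alpha$ forests. For such graphs Peleg and Solomon \cite{PS16} obtained $\rho=1+\eps$ in worst-case time $O_\eps(\alpha)$, while \cite{GSSU22} gives $\rho=3/2+\eps$ in time $O_\eps(\sqrt\alpha)$.

\medskip
The main difficulty in maintaining an EDCS is that a vertex whose degree changes has no time to tell all its neighbors. In \cite{BS15,GSSU22} it tells a few at a time, and the analysis has to follow what each vertex believes about the others.

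\begin{shaded}
\begin{question}\label{q}
Can these worst-case bounds be proved from an exact invariant on the current state, without reasoning about out-of-date information?
\end{question}
\end{shaded}

\subsection{Our contribution}

We answer Question~\ref{q} positively, with a new proof of the two theorems of \cite{GSSU22}.

\begin{shaded}
\begin{thm}\label{thm1}
For every $0<\eps<1/2$ there is a deterministic algorithm that maintains a $(3/2+\eps)$-MCM of a fully dynamic graph in worst-case update time $O(m^{1/4}\eps^{-2.5}+\eps^{-4})$.
\end{thm}
\begin{thm}\label{thm2}
Given $\alpha\ge1$ such that the arboricity never exceeds $\alpha$, the same holds with worst-case update time $O(\sqrt\alpha\,\eps^{-2.5}+\eps^{-4})$.
\end{thm}
\end{shaded}

The additive term in \cite{GSSU22} is $\eps^{-6}$. It can also be lowered to $\eps^{-4}$ by inserting the later EDCS bound of Behnezhad \cite{Beh21} into that paper, so our contribution is the proof and not the bound.

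\subsection{Technical Overview}

We keep the plan of \cite{GSSU22}: reduce the maximum degree to $\Delta=O(\alpha/\eps)$, maintain an EDCS, and look for the matching inside it. The proof has three parts.

The first part contains the main idea. As in \cite{BS15,GSSU22}, the EDCS is repaired along an alternating path. In \cite{GSSU22} this takes two stages. An $O_\eps(\Delta)$-time algorithm keeps lists of ``full'' and ``deficient'' edges, and it is then accelerated by notifying neighbors through cyclic queues. One must bound the lag of the resulting estimates, bound the path length a second time with accumulating errors, and recover the EDCS conditions. We instead round degrees to a grid of step $g$, and shift this grid differently for different edges at a vertex. When a degree changes by one, only a $1/g$ fraction of the $\Delta$ possible edges see any change, and we simply inspect them. The lists, the queues, the estimates and the second stage all disappear.

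The second part shows that an EDCS contains a large matching. For general graphs, Assadi and Bernstein \cite{AB19} prove this by a reduction to the bipartite case through the Lov\'asz Local Lemma. Behnezhad \cite{Beh21} classifies augmenting paths relative to the Gallai--Edmonds decomposition. Our proof is closest to the latter, which also assigns the values $0,\frac12,1$ to vertices, and it adapts the degree counting of the bipartite case in \cite{AB19}. It needs neither randomness nor augmenting paths: we sum the inequality $\frac1a+\frac1b\ge\frac4{a+b}$ over the edges. The matching itself is recomputed periodically, which is the method of \cite{GP13}. Our EDCS update is slower than that of \cite{GSSU22} by a factor $1/\eps$. We win this factor back by charging the recomputation to updates of the graph and not to changes of the EDCS.

The third part reduces the degree with Solomon's sparsifier \cite{Sol18}. We prove its guarantee by one exchange argument, like the one for core subgraphs in \cite{GP13}, followed by one edge count. Theorem~\ref{thm1} then follows from Theorem~\ref{thm2} by a form of global rebuilding \cite{Ove83}.

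\paragraph{Related work.}
Kiss \cite{Kis22} independently obtained $\rho=3/2+\eps$ in deterministic worst-case time $O_\eps(n^{1/2+o(1)})$, using a relaxed EDCS, explicit expanders and a general deamortization scheme. Behnezhad and Khanna \cite{BK22} obtain further trade-offs from a hierarchical EDCS. Inspecting a batch of edges before extending a chain of flips also occurs in the orientation algorithms of Chekuri et al.\ \cite{CCH24}. There the batch is chosen by a round-robin pointer, whereas here it is determined by the degree.

\paragraph{Organization.}
Section~\ref{prel} fixes notation and states the two facts we quote. Sections~\ref{partI}, \ref{partII} and~\ref{partIII} contain the three parts.

\section{Preliminaries}\label{prel}

Graphs are simple and undirected. We write $\mu(G)$ for the maximum size of a matching in $G$, and $d_H(v)$ for the degree of $v$ in a subgraph $H$. A spanning subgraph $H$ of $G$ is a \emph{$(\beta,\beta^-)$-EDCS} \cite{BS15} if
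\begin{itemize}
\item[\textbf{(P1)}] $d_H(u)+d_H(v)\le\beta$ for every edge $(u,v)$ of $H$, and
\item[\textbf{(P2)}] $d_H(u)+d_H(v)\ge\beta^-$ for every other edge $(u,v)$ of $G$.
\end{itemize}
Every edge of $H$ meets a maximum matching of $H$, so by (P1) there are at most $\beta\mu(H)$ of them.

We work on a word RAM, and the dynamic graph starts with no edges. Each insertion creates a new edge record, and each deletion comes with a pointer to its record (an adjacency matrix can supply it). The output is a pointer to a linked list holding the matching. As in the algorithm of \cite{GP13}, which produces the output in \cite{GSSU22}, an update may switch to a matching prepared during earlier updates.

We fix an integer $L\ge100$, which at the end will be $\Theta(1/\eps)$. All hidden constants are absolute.

\begin{fact}[Tutte--Berge formula \cite{Ber58}]\label{tb}
Every graph $H$ has a vertex set $S$ such that $\mu(H)=|S|+\sum_C\lfloor |C|/2\rfloor$, where $C$ ranges over the connected components of $H-S$.
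\end{fact}

\begin{fact}[\cite{MV80}; see {\cite[Section 2]{GP13}}]\label{static}
A $(1+1/L)$-MCM of a static graph with $m\ge1$ edges can be computed deterministically in time $O(Lm)$.
\end{fact}

\section{Maintaining an EDCS, Part I: Staggered Rounding}\label{partI}

In this section and the next, the maximum degree of $G$ never exceeds a given integer $\Delta$. Fix an integer $g\ge L$ and put $\beta=Lg$. We maintain a subgraph $H$, stored as a doubly linked list of edges.

Each vertex has an array of $\Delta$ \emph{slots}, numbered from $0$. A new edge takes a free slot at each endpoint and keeps both until it is deleted. (A stack of released slots and a count of the slots used so far provide a free slot in constant time.) Each vertex $v$ also has an integer \emph{label} $\ell(v)$, which will equal $d_H(v)$ between updates. If the edge $e$ occupies slot $p$ of $v$, let
\[
\ell_e(v)=\text{the least integer that is at least $\ell(v)$ and congruent to $p$ modulo $g$}.
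\]
The \emph{weight} of $e=(u,v)$ is $w(e)=\ell_e(u)+\ell_e(v)$. Weights are not stored, since each can be computed in constant time. Two properties are immediate from the definition.
\begin{itemize}
\item[\textbf{(R1)}] $\ell(u)+\ell(v)\le w(e)\le\ell(u)+\ell(v)+2g-2$.
\item[\textbf{(R2)}] When $\ell(v)$ moves between $j$ and $j+1$, the only edges whose weight changes are those in the slots $p\equiv j\pmod g$ of $v$. There are at most $\lceil\Delta/g\rceil$ such slots, and each of these weights moves by $g$ in the same direction as $\ell(v)$.
\end{itemize}
The algorithm preserves the invariant
\begin{equation}\label{inv}
w(e)\le\beta\quad\text{for } e\in H,\qquad\qquad w(e)\ge\beta-3g\quad\text{for } e\in G\setminus H. \tag{I}
\end{equation}
To \emph{flip} an edge is to move it into or out of $H$. Weights depend on labels and not on degrees, so a flip changes no weight. Here is the whole algorithm, with $\sigma\in\{+1,-1\}$.

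\begin{framed}
\noindent\textsc{Insert}$(u,v)$: Give the edge its slots. If its weight is below $\beta-3g$, put it in $H$ and call $\Shift(u,+1)$, then $\Shift(v,+1)$.

\medskip
\noindent\textsc{Delete}$(u,v)$: Release the slots of the edge. If it is in $H$, take it out and call $\Shift(u,-1)$, then $\Shift(v,-1)$.

\medskip
\noindent$\Shift(v,\sigma)$: Add $\sigma$ to $\ell(v)$ and inspect the slots named in (R2). If no edge there violates \eqref{inv}, stop. Otherwise pick one violating edge $(v,x)$, restore $\ell(v)$, flip $(v,x)$, and call $\Shift(x,-\sigma)$.
\end{framed}

\begin{lemma}\label{shift}
Suppose that \eqref{inv} holds and all labels lie in $[-1,\beta+1]$. Then $\Shift(v,\sigma)$ preserves \eqref{inv}, ends after $O(L)$ recursive calls, and changes a single label, by one. It adds $\sigma$ to the difference $\ell-d_H$ at $v$ and leaves this difference unchanged at every other vertex.
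\end{lemma}

\begin{proof}
\emph{The invariant.} If a call stops, \eqref{inv} holds by (R2). Otherwise restoring $\ell(v)$ restores \eqref{inv}, and we need only check the flipped edge $e$. If $\sigma=+1$, then $e$ was in $H$ and its weight had risen above $\beta$. It therefore leaves $H$ with weight above $\beta-g$. If $\sigma=-1$, then $e$ was outside $H$ and its weight had dropped below $\beta-3g$. It therefore enters $H$ with weight below $\beta-2g$. In both cases \eqref{inv} holds.

\emph{The number of calls.} A change of label is kept only by a call that stops, so all calls start from the same labels. Consider three consecutive calls with arguments $(u,+1)$, $(x,-1)$, $(u',+1)$. Applying (R1) to the violations found by the first two gives
\[
\ell(u)+\ell(x)>\beta-2g\qquad\text{and}\qquad \ell(x)+\ell(u')\le\beta-3g .
\]
Hence $\ell(u')<\ell(u)-g$. The labels lie in an interval of length $Lg+2$ and the signs alternate, so there are $O(L)$ calls.

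\emph{The difference $\ell-d_H$.} We use induction on the number of calls. The claim is clear for a call that stops. Otherwise the flip adds $\sigma$ to $\ell-d_H$ at both $v$ and $x$, and the recursive call adds $-\sigma$ at $x$ alone.
\end{proof}

\begin{corollary}\label{edcs}
The algorithm maintains a $(\beta,\beta-5g)$-EDCS in worst-case update time $O(L\lceil\Delta/g\rceil)$.
\end{corollary}

\begin{proof}
Suppose that \eqref{inv} holds and $\ell=d_H$, as is the case initially. By (R1), $H$ is then a $(\beta,\beta-5g)$-EDCS, and in particular all labels lie in $[0,\beta]$. If the next update does not call \Shift, both assumptions persist. Otherwise, just before the two calls, \eqref{inv} holds and $\ell-d_H$ equals $-\sigma$ at $u$ and $v$ and $0$ elsewhere. The first call moves one label by one, so Lemma~\ref{shift} applies to both calls, and after them \eqref{inv} holds and $\ell=d_H$. Each of the $O(L)$ recursive calls inspects at most $\lceil\Delta/g\rceil$ slots.
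\end{proof}

\section{Extracting a Matching, Part II: Update Time $O_\eps(\sqrt\Delta)$}\label{partII}

We first show that $H$ contains a large matching. The Tutte--Berge formula gives a fractional vertex cover $y$ of most of $H$. We measure by how much $y$ fails to cover a maximum matching of $G$, and show that the total shortfall is at most about half the size of $y$.

\begin{lemma}\label{approx}
If $H$ is a $(\beta,\beta-5g)$-EDCS of $G$, then $\mu(G)\le(3/2+16/L)\,\mu(H)$.
\end{lemma}

\begin{proof}
Take $S$ from Fact~\ref{tb}, and call a component of $H-S$ \emph{small} if it has at most $g$ vertices. Let $y_v$ be $1$ on $S$, $0$ on the small components, and $1/2$ elsewhere. Put $Y=\sum_v y_v$ and $R=\sum_{C\text{ small}}\lfloor|C|/2\rfloor$. A component with more than $g\ge L$ vertices satisfies $|C|/2\le(1+1/L)\lfloor|C|/2\rfloor$, so
\begin{equation}\label{cover}
R+Y\le(1+1/L)\,\mu(H).
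\end{equation}
Let $F$ be $H$ without the edges inside small components. Then $d_F(v)\ge d_H(v)-g$ for every $v$, and $y_u+y_v\ge1$ for every $(u,v)\in F$.

Take a maximum matching of $G$ and discard the edges with both ends in the same small component. There are at most $R$ of them. For each remaining edge $(u,v)$ define the shortfall $z_u=z_v=\max\{0,1-y_u-y_v\}$. Put $z_v=0$ for all other vertices, and $Z=\sum_v z_v$. Summing $1\le y_u+y_v+z_u$ over the remaining edges gives
\begin{equation}\label{short}
\mu(G)\le R+Y+Z/2 .
\end{equation}

It remains to bound $Z$. A remaining edge $(u,v)$ with positive shortfall is not in $F$, and hence not in $H$. By (P2) it satisfies $d_F(u)+d_F(v)\ge\beta-7g$. Therefore $\sum_v z_v\,d_F(v)\ge(\beta-7g)Z/2$. On the other hand, every edge $(v,x)\in F$ satisfies $z_v\le1-y_v\le y_x$, and by (P1) also $4/\beta\le1/d_F(v)+1/d_F(x)$. Thus
\[
2\Bigl(1-\frac7L\Bigr)Z\ \le\ \frac4\beta\sum_v z_v\,d_F(v)\ \le\ \sum_v\ \sum_{x:\,(v,x)\in F}\Bigl(\frac{z_v}{d_F(v)}+\frac{y_x}{d_F(x)}\Bigr)\ \le\ Z+Y .
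\]
So $Z\le Y/(1-14/L)\le(1+28/L)Y$. By \eqref{short} we get $\mu(G)\le(3/2+14/L)(R+Y)$, and \eqref{cover} finishes the proof.
\end{proof}

\paragraph{Combining the pieces.}
Set $g=L+\lceil\sqrt\Delta/L\rceil$ and $T=\beta L^2=O(\sqrt\Delta\,L^2+L^4)$. Since $\beta\ge\sqrt\Delta$, we have $\Delta/g\le\beta L$, so an update of the EDCS takes time $O(T)$. Running Fact~\ref{static} on the at most $\beta\mu(G)$ edges of $H$ takes time $O(1+T\mu(G)/L)$, and by Lemma~\ref{approx} it returns a $(3/2+O(1/L))$-MCM of $G$. Such a matching stays good for about $\mu(G)/L$ updates, which is enough time to compute the next one.

\begin{lemma}\label{bounded}
If the maximum degree never exceeds $\Delta$, a $(3/2+O(1/L))$-MCM can be maintained deterministically in worst-case update time $O(\sqrt\Delta\,L^2+L^4)$.
\end{lemma}

\begin{proof}
The work is done by a sequence of \emph{jobs}. A job takes the updates that are in a buffer when it starts, applies them to the structure of Section~\ref{partI}, and runs Fact~\ref{static} on $H$. It then copies the matching into a new list, skipping edges flagged as deleted, and makes that list the output.

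On each update we append it to the buffer, start a job if none is running, and run the current job for $cT$ steps or until it ends. Here $c$ is a constant chosen below. A deletion first flags its edge and unlinks it from the output and from the list under construction. So the output is always a matching of the current graph, and the update time is $O(T)$. Only jobs modify $H$, so it does not change while the static algorithm runs.

Let $\mu_t$ be the value of $\mu(G)$ after update $t$, and note that $|\mu_t-\mu_s|\le|t-s|$. We claim that \emph{a job started in update $s$ ends by update $s+\lfloor\mu_s/L\rfloor$}. Suppose it takes $b$ updates from the buffer. For the first job $b=1$. Otherwise the previous job ran from update $s-b$ to update $s-1$, so by induction $b-1\le\mu_{s-b}/L\le(\mu_s+b)/L$. In both cases $b\le2(1+\mu_s/L)$. The job therefore needs
\[
O(Tb+T\mu_s/L)=O\bigl(T(1+\lfloor\mu_s/L\rfloor)\bigr)
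\]
steps. The hidden constant does not depend on $c$, and taking $c$ at least as large proves the claim.

Now suppose the output after update $t$ comes from the job started in update $s$, and let $a=t-s$. The next job starts in an update $s'\le s+\mu_s/L+1$. If $s'>t$, then $a\le\mu_s/L$. If $s'\le t$, that job is still unfinished, so $t+1\le s'+\mu_{s'}/L$ and $a\le(\mu_s+\mu_{s'})/L\le(2\mu_s+a)/L$. In both cases $a\le3\mu_s/L$. At most $a$ edges of the computed matching have been deleted, so the output has at least $(2/3-O(1/L))\mu_s$ edges, while $\mu_t\le(1+3/L)\mu_s$.
\end{proof}

\section{Reducing the Degree, Part III: Update Time $O_\eps(\sqrt\alpha)$ or $O_\eps(m^{1/4})$}\label{partIII}

\paragraph{A fixed density bound.}
Call $G$ \emph{$\alpha$-sparse} if every vertex set $W$ spans at most $\alpha|W|$ edges. Graphs of arboricity at most $\alpha$ are $\alpha$-sparse. Put $\Delta=\lceil4\alpha L\rceil$. Following \cite{Sol18}, let each vertex $v$ mark any $\min\{\Delta,d_G(v)\}$ of its edges, and let $G'$ consist of the edges marked at both ends. Its maximum degree is at most $\Delta$.

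The marks are maintained as in \cite{GSSU22}, with a list of marked and a list of unmarked edges at each vertex. A vertex marks a new edge if it has fewer than $\Delta$ marks. When it loses a marked edge, it marks another one if it can. Each update of $G$ takes constant time and causes at most three updates of $G'$, of which any deletion comes first.

\begin{lemma}\label{sparse}
If $G$ is $\alpha$-sparse, then $\mu(G')\ge(1-1/L)\,\mu(G)$.
\end{lemma}

\begin{proof}
Choose a maximum matching $M$ of $G$ that minimizes the number $r$ of its edges outside $G'$. Call a vertex \emph{high} if its degree in $G$ exceeds $\Delta$. Let $U$ be the set of unmatched high vertices, and let $W=V(M)\cup U$.

Each vertex of $U$ has at least $\Delta$ neighbors in $W$, because all its neighbors are matched. Each of the $r$ edges of $M\setminus G'$ has a high endpoint $v$, and all $\Delta$ edges marked by $v$ lead into $W$. Indeed, if such an edge $(v,x)$ had $x\notin W$, then $x$ would be unmatched and would mark all its edges. So $(v,x)\in G'$, and rematching $v$ to $x$ would decrease $r$. Summing degrees in $G[W]$ now gives
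\[
(r+|U|)\,\Delta\ \le\ 2\alpha|W|\ =\ 4\alpha\mu(G)+2\alpha|U| .
\]
Since $\Delta\ge4\alpha L\ge2\alpha$, it follows that $r\le\mu(G)/L$.
\end{proof}

Running Lemma~\ref{bounded} on $G'$, with $L=\lceil K/\eps\rceil$ for a large enough constant $K$, gives the following.

\begin{corollary}\label{final}
Given $\alpha\ge1$ such that $G$ is always $\alpha$-sparse, a $(3/2+\eps)$-MCM can be maintained deterministically in worst-case update time $O(\sqrt\alpha\,\eps^{-2.5}+\eps^{-4})$.
\end{corollary}

\paragraph{A changing number of edges.}
Keep the edges of $G$ in the first $m$ cells of an array. A new edge is appended, and the cell of a deleted edge is refilled with the last edge. For each power of two $N\le n^2$, let $G_N$ consist of the first
\[
p_N(m)=\max\bigl\{0,\ \min\{m,\ 2m-N,\ 6N-2m\}\bigr\}
\]
edges of the array. These graphs have three properties.
\begin{enumerate}
\item[(i)] $G_N=G$ if $N\le m\le2N$, and $G_N$ is empty unless $m/3<N<2m$.
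\item[(ii)] An update alters at most two cells and changes $p_N$ by at most two. So it changes $G_N$ by $O(1)$ edges, which can be found in constant time.
\item[(iii)] $G_N$ has at most $2N$ edges, and this stays true during an update if deletions are applied first. A set $W$ thus spans at most $\min\{2N,|W|^2/2\}\le\sqrt N\,|W|$ edges, so $G_N$ is $\sqrt N$-sparse.
\end{enumerate}

\paragraph{Proofs of Theorems~\ref{thm1} and~\ref{thm2}.}
Theorem~\ref{thm2} is a special case of Corollary~\ref{final}. For Theorem~\ref{thm1}, run a separate instance of Corollary~\ref{final} on each $G_N$ with $\alpha=\sqrt N$, as (iii) allows. Output the matching of the instance with $N\le m<2N$, or the empty matching if $m=0$. By (i) this is a $(3/2+\eps)$-MCM of $G$. By (i) and (ii), an update of $G$ causes $O(1)$ updates in $O(1)$ instances, all with $N=O(m+1)$. The worst-case update time is therefore $O(m^{1/4}\eps^{-2.5}+\eps^{-4})$. \qed

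\begin{thebibliography}{GSSU22}\small

\bibitem[AB19]{AB19}
S.~Assadi and A.~Bernstein. Towards a unified theory of sparsification for matching problems. In \emph{SOSA}, 2019. arXiv:1811.02009.

\bibitem[Beh21]{Beh21}
S.~Behnezhad. Improved analysis of EDCS via Gallai-Edmonds decomposition. arXiv:2110.05746, 2021.

\bibitem[BK22]{BK22}
S.~Behnezhad and S.~Khanna. New trade-offs for fully dynamic matching via hierarchical EDCS. In \emph{SODA}, 2022. arXiv:2201.02905.

\bibitem[Ber58]{Ber58}
C.~Berge. Sur le couplage maximum d'un graphe. \emph{C. R. Acad. Sci. Paris}, 247:258--259, 1958.

\bibitem[BS15]{BS15}
A.~Bernstein and C.~Stein. Fully dynamic matching in bipartite graphs. In \emph{ICALP}, 2015.

\bibitem[BS16]{BS16}
A.~Bernstein and C.~Stein. Faster fully dynamic matchings with small approximation ratios. In \emph{SODA}, 2016.

\bibitem[CCH+24]{CCH24}
C.~Chekuri, A.~B.~Christiansen, J.~Holm, I.~van der Hoog, K.~Quanrud, E.~Rotenberg and C.~Schwiegelshohn. Adaptive out-orientations with applications. In \emph{SODA}, 2024. arXiv:2310.18146.

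\bibitem[GSSU22]{GSSU22}
F.~Grandoni, C.~Schwiegelshohn, S.~Solomon and A.~Uzrad. Maintaining an EDCS in general graphs: Simpler, density-sensitive and with worst-case time bounds. In \emph{SOSA}, 2022. arXiv:2108.08825.

\bibitem[GP13]{GP13}
M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In \emph{FOCS}, 2013. arXiv:1304.0378.

\bibitem[Kis22]{Kis22}
P.~Kiss. Deterministic dynamic matching in worst-case update time. In \emph{ITCS}, 2022. arXiv:2108.10461.

\bibitem[MV80]{MV80}
S.~Micali and V.~V.~Vazirani. An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. In \emph{FOCS}, 1980.

\bibitem[NS13]{NS13}
O.~Neiman and S.~Solomon. Simple deterministic algorithms for fully dynamic maximal matching. In \emph{STOC}, 2013.

\bibitem[Ove83]{Ove83}
M.~H.~Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.

\bibitem[PS16]{PS16}
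D.~Peleg and S.~Solomon. Dynamic $(1+\epsilon)$-approximate matchings: A density-sensitive approach. In \emph{SODA}, 2016.

\bibitem[Sol18]{Sol18}
S.~Solomon. Local algorithms for bounded degree sparsifiers in sparse graphs. In \emph{ITCS}, 2018. arXiv:2105.02084.

\end{thebibliography}
\end{document}
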